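\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Le}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\hh}{\mathfrak h}
\newcommand{\al}{\alpha}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Prime solutions of nonsingular forms in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a nonsingular integral form of degree $d\geq2$ in at least $n_0(d)$ variables, and let $\theta>0.525$. We prove that if $N$ satisfies the local conditions, then every large positive real solution $X\xi$ of $F=N$, with $\xi$ away from a fixed hypersurface, lies within $X^\theta$ of a solution of
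$$F(p_1,\dots,p_n)=N$$
in primes. The number of such solutions is at least of the expected order. The exponent is that of the Baker--Harman--Pintz theorem for a single prime. It was previously available for sums of like powers.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $F\in\Z[x_1,\dots,x_n]$ is a nonsingular form of degree $d\geq2$. Call an integer $N$ \emph{admissible} if $F(x)=N$ has a solution in $(\Z_p^\times)^n$ for every prime $p$. The Birch--Goldbach problem asks for prime solutions of
\begin{equation}\label{eq}
F(p_1,\dots,p_n)=N
\end{equation}
when $N$ is admissible and there is no real obstruction. Birch \cite{Bir} solved the corresponding problem in integers for $n>(d-1)2^d$. For primes, quadratic forms were treated by Liu \cite{Liu}, Zhao \cite{Zhao} and Green \cite{Gr8}. Cook and Magyar \cite{CM} settled all degrees with $n$ large in terms of $d$. Yamagishi \cite{Yam} and Liu and Zhao \cite{LZ} then showed that exponentially many variables suffice. In these results each prime ranges over an interval of length comparable to its size.

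A finer question is how closely prime solutions approximate real ones. Given $\xi\in(0,\infty)^n$ with $F(X\xi)=N$, we ask for a solution of \eqref{eq} with
\begin{equation}\label{short}
|p_i-X\xi_i|\leq X^\theta\qquad(1\leq i\leq n).
\end{equation}
In integers this question goes back to Wright \cite{Wri}. The exponent $1/2$ was reached by Daemen \cite{Dae} for sums of like powers and by Sardari \cite{Sar} for quadratic forms. In primes, work has concentrated on $F=x_1^d+\dots+x_n^d$ with equal $\xi_i$. For $d\geq4$, Wei and Wooley \cite{WW} obtained $\theta>5/6$, and Matom\"aki and Shao \cite{MS} obtained $\theta>2/3$. Salmensuu \cite{Sal} and Wang \cite{Wang} reached $\theta>0.525$ with enough variables. They used the transference principle of Green \cite{Gr}, as developed by Matom\"aki, Maynard and Shao \cite{MMS}. These arguments need the exponential sum to split into sums in one variable. We know of no earlier result for general forms with any fixed $\theta<1$.

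We show that for every nonsingular form in enough variables, any exponent above $1/2$ that works for a single prime also works for \eqref{eq}.

\begin{Theorem}\label{main}
Let $d\geq2$, $\theta_0\in(1/2,1)$ and $\delta>0$. Assume that for all fixed $\varepsilon>0$ and coprime $b,W$, we have
\begin{equation}\label{hyp}
\#\{x<p\leq x+y:\ p\equiv b \pmod W\}\geq\frac{\delta y}{\phi(W)\log x}
\end{equation}
whenever $x$ is large and $x^{\theta_0+\varepsilon}\leq y\leq x$. Let $F$ be a nonsingular integral form of degree $d$ in $n\geq n_0(d,\theta_0,\delta)$ variables. Then there is a polynomial $\Delta\in\Z[x_1,\dots,x_n]$, not divisible by $F$ over $\Q$, with the following property.

Let $\theta\in(\theta_0,1)$, and let $\Omega$ be a compact subset of $\{\xi\in(0,\infty)^n:\Delta(\xi)\neq0\}$. Suppose that $X$ is large in terms of $F,\theta,\Omega$, that $\xi\in\Omega$, and that $N=F(X\xi)$ is an admissible integer. Then the number of prime solutions of \eqref{eq} and \eqref{short} is
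$$\gg_{F,\theta,\Omega}X^{\theta(n-1)-d+1}(\log X)^{-n}.$$
\end{Theorem}

The theorem of Baker, Harman and Pintz \cite{BHP}, in its form for progressions \cite[Theorem 10.8]{Har}, gives \eqref{hyp} with $\theta_0=0.525$ and an absolute $\delta>0$. So the following is unconditional.

\begin{Corollary}
Let $F$ be a nonsingular integral form of degree $d\geq2$ in $n\geq n_0(d)$ variables, and let $\theta>0.525$.
\begin{enumerate}
\item For every $\xi\in(0,\infty)^n$ with $F(\xi)>0$ outside a fixed hypersurface, and every large admissible $N$, the system \eqref{eq}, \eqref{short} is soluble with $X=(N/F(\xi))^{1/d}$.
\item Suppose that $0$ is admissible. For every $\xi$ in an open dense subset of $\{\xi\in(0,\infty)^n:F(\xi)=0\}$ and every large $X$, the form $F$ has a prime zero satisfying \eqref{short}.
\end{enumerate}
\end{Corollary}

The conclusion of Theorem \ref{main} implies that every interval $[x-Cx^\theta,x+Cx^\theta]$ with $x$ large contains a prime. Thus the exponent cannot be better than the one for gaps between primes. Some exceptional set is also necessary when $d\geq3$. Take $F=x_1^d+\sum_{i\geq2}(x_i-x_1)^d$ and $\xi=(1,\dots,1)$. Then \eqref{short} forces $N=p_1^d+O(X^{d\theta})$, which fails for almost all $N$ if $\theta<1-1/d$. We do not compute $n_0$ or try to minimize the exceptional set.

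The proof uses no exponential sum estimate for primes. All that we need about primes is \eqref{hyp} and an upper bound sieve. We first bound the number of integer points on a variety in a short box. With the level set argument of Cook and Magyar \cite{CM}, this gives a sharp mean value estimate for arbitrary $\ell^2$ weights. A single mixed monomial of $F$ then gives cancellation on the minor arcs, again for arbitrary weights. Mixed terms were used for this purpose in \cite{Liu,Zhao,Gr8}. These two facts transfer the equation $F=N$ to a congruence together with an inequality, and the latter problem can be solved from density information alone. Diagonal forms have no mixed monomial. For them we adapt the majorant argument of \cite{Sal,Wang} to arbitrary coefficients and centres.

\section{Notations}

We write $e(t)=e^{2\pi it}$ and $\T=\R/\Z$, and $\|t\|$ is the distance from $t$ to $\Z$. The symbol $\E$ denotes an average or an expectation. For a function on a finite set, $\|g\|_2^2=\E|g|^2$. The derivative in the direction $u$ is $\partial_u$, and $\nabla_J$ is the gradient in the variables $x_J=(x_k)_{k\in J}$.

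Throughout, $\kappa=\theta_0-1/2$ and
$$Y=\lfloor X^\theta\rfloor-1,\qquad T=X^{d-1}Y,\qquad V=X^{d-2}Y^2 .$$
Thus $X/Y^2\leq X^{-2\kappa}$ for large $X$. Put $I_i=\{x\in\Z:|x-\lfloor X\xi_i\rfloor|\leq Y\}$. An average over $x_i$ is taken over $I_i$. The \emph{height} of $\al\in\T$ is
$$\hh(\al)=\min_{q\geq1}\max\{q,V\|q\al\|\}.$$
We have $1\leq\hh(\al)\leq X^d$, and the set $\{\hh\leq R\}$ has measure $O(R^2/V)$.

Unless stated otherwise, implied constants and the small constant $c>0$ may depend on $F,\theta_0,\theta,\delta,\Omega$. They never depend on $X$ or $\xi$.

\section{Proof of Theorem \ref{main}}

Let $f$ be $\log X$ times the indicator function of the primes, and put
$$S(\al)=\E_x f(x_1)\cdots f(x_n)e(\al F(x)),\qquad \mathcal R=\int_\T S(\al)e(-\al N)\dd\al .$$
We have to prove that $\mathcal R\gg1/T$. We assume the hypotheses of Theorem \ref{main} in the following three lemmas.

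\begin{Le}[Minor arcs]\label{minor}
If $F$ is not diagonal, then $\Delta$ can be chosen so that for all $R\geq1$,
$$\int_{\hh(\al)\geq R}|S(\al)|\dd\al\ll R^{-c}T^{-1}.$$
\end{Le}

Let $\psi(t)=(\sin\pi t/\pi t)^2$. For fixed $W\in\mathbb N$ and $\eta\in(0,1)$, set $U=\eta V$ and
$$\mathcal K(m)=\frac WU\,\psi\Big(\frac mU\Big)1_{W|m},\qquad \mathcal R^*=\E_xf(x_1)\cdots f(x_n)\mathcal K(F(x)-N).$$

\begin{Le}[Smoothed count]\label{smooth}
There is $c_0>0$, independent of $W$ and $\eta$, such that $\mathcal R^*\geq c_0/T$ once $X$ is large in terms of $W$ and $\eta$.
\end{Le}

\begin{Le}[Diagonal forms]\label{diag}
If $F$ is diagonal, then $\mathcal R\gg1/T$, with $\Delta=1$.
\end{Le}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{diag} we may assume that $F$ is not diagonal. We have $\mathcal K(m)=\int_\T k(\al)e(\al m)\dd\al$, where
$$k(\al)=\sum_{b\in\Z}\max\{0,\,1-U|\al-b/W|\},$$
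and $0\leq k\leq1$ for large $X$. Take an integer $R$ and put $W=R!$. If $\hh(\al)<R$, then $\al$ is within $R/V$ of some $b/W$, and so $1-k(\al)\leq\eta R$. Lemma \ref{minor}, applied with $R$ and with $1$, gives
$$|\mathcal R-\mathcal R^*|\leq\int_\T|S(\al)|(1-k(\al))\dd\al\ll(R^{-c}+\eta R)T^{-1}.$$
Choose $R$ large and then $\eta$ small. Lemma \ref{smooth} now gives $\mathcal R\geq c_0/2T$.
\end{proof}

In the rest of this section we prove Lemma \ref{smooth}. We start with a standard local limit theorem and a bound for the local densities.

\begin{Le}\label{clt}
Let $\gamma>0$, $l\in\mathbb N$ and $1\leq\Lambda\leq\infty$. Let $s_1,\dots,s_n$ be independent random variables, each with values in an interval of length $1$. Suppose that $\chi_i(t)=\E e(ts_i)$ satisfies
$$|\chi_i(t)|\leq e^{-\gamma\min\{1,t^2\}}\quad(|t|\leq\Lambda),\qquad\int_{-\Lambda}^\Lambda|\chi_i(t)|^l\dd t\leq\gamma^{-1}.$$
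If $n$ is large in terms of $\gamma,l$, and $|y-\sum\E s_i|\leq2$, then
$$\int_{-\Lambda}^\Lambda\chi_1(t)\cdots\chi_n(t)e(-ty)\dd t\geq\frac1{4\sqrt n}.$$
\end{Le}

\begin{proof}
We may assume that $\E s_i=0$. Letting $t\to0$ shows that the sum $\sigma^2$ of the variances satisfies $\gamma n\ll\sigma^2\leq n$. For $|t|>n^{-2/5}$, apply H\"older's inequality to $l$ factors and the pointwise bound to the others. This range contributes at most $\gamma^{-1}\exp(-\gamma n^{1/5}/2)$. For $|t|\leq n^{-2/5}$, Taylor's theorem shows that the integrand is $\exp(-2\pi^2\sigma^2t^2)(1+O(n^{-1/5}))$. The integral is real, and it equals $(1+o(1))/(\sigma\sqrt{2\pi})$ as $n\to\infty$.
\end{proof}

\begin{Le}\label{local}
Uniformly in $W$ and admissible $N$, the congruence $F(b)\equiv N\pmod W$ has $\gg\phi(W)^n/W$ solutions in reduced residues.
\end{Le}

\begin{proof}
Let $\sigma(W)$ be the number of solutions divided by $\phi(W)^n/W$. This is multiplicative in $W$. By the Nullstellensatz there are $M,m\in\mathbb N$ such that every $Mx_i^m$ lies in the ideal of $\Z[x]$ generated by the partial derivatives of $F$. So at a solution in $p$-adic units, some partial derivative has valuation at most $v=v_p(M)$. Hensel's lemma gives $\sigma(p^j)\geq p^{-(2v+1)n}$ for all $j$.

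If $p\nmid dM$, then $F$ is nonsingular modulo $p$ and $\sigma(p^j)=\sigma(p)$. Deligne's estimate \cite[Th\'eor\`eme 8.4]{Del} states that for $p\nmid a$ and any $u$,
$$\Big|\sum_{x\bmod p}e\big((aF(x)+u\cdot x)/p\big)\Big|\leq(d-1)^np^{n/2}.$$
The Fourier coefficients of $1_{p\nmid x}$ have absolute sum at most $2$. Hence $\sigma(p)=1+O(p^{1-n/2})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{smooth}]
Implied constants here are independent of $W$ and $\eta$. By Lemma \ref{local}, it suffices to show that for each vector $b$ of reduced residues,
\begin{multline}\label{goal}
(\phi(W)\log X)^n\,\#\big\{(p_i)\in\textstyle\prod I_i:\ p_i\equiv b_i\ (\mathrm{mod}\ W),\ |F(p)-N|\leq U/2\big\}\\
\gg Y^nU/T.
\end{multline}
Let $\rho$ be a small constant multiple of $\eta$. Put $\ell=\rho Y^2/X$ and
$$u_i(t)=\ell^{-1}\phi(W)\log X\cdot\#\{t<p\leq t+\ell:\ p\equiv b_i\pmod W\}.$$
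The Brun--Titchmarsh inequality gives $u_i\leq2/\kappa$. By \eqref{hyp}, the mean of $u_i$ is at least $\delta/2$ on each subinterval of $[X\xi_i-Y,X\xi_i+Y]$ of length $\gg\rho Y$. Moving each variable by $\ell$ changes $F$ by $O(\rho V)$. So the left side of \eqref{goal} is at least $\int_D\prod u_i(t_i)\dd t$, where
$$D=\{t\in\R^n:\ |t_i-X\xi_i|\leq Y/2,\ |F(t)-N|\leq U/4\}.$$

We include $\prod_i\partial_iF$ as a factor of $\Delta$, so that $A_i=\partial_iF(\xi)$ satisfies $|A_i|\asymp1$. (For diagonal $F$ this is automatic.) Given $v$ with all $|v_i-X\xi_i|\leq Y/4$, consider the box of points $t_i=v_i+\rho Ys_i/A_i$ with $s\in[0,1]^n$. On this box,
$$F(t)=F(v)+\rho T(s_1+\dots+s_n)+O(\rho V).$$
Make the $s_i$ independent random variables with densities proportional to $u_i(t_i)$. These densities are at most $4/(\kappa\delta)$. By Plancherel's theorem and the identity $1-|\chi_i(t)|^2=\E(1-\cos2\pi t(s_i-s_i'))$, with $s_i'$ an independent copy, Lemma \ref{clt} applies with $\Lambda=\infty$, $l=2$ and $\gamma=\gamma(\kappa,\delta)$. Hence $\sum s_i$ has density $\gg1$ within distance $2$ of its mean.

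Take any $v_2,\dots,v_n$ with $|v_i-X\xi_i|\leq cY$, and put $y=\sum_{i\geq2}\E s_i$. Since $F(X\xi)=N$, the intermediate value theorem gives $v_1$ with $|v_1-X\xi_1|\leq Y/4$ and $F(v)+\rho Ty=N$. Then $t\in D$ whenever $|\sum s_i-y|\leq U/(8\rho T)$. Here $U/T\to0$, and $y$ is within $1$ of the mean. So the box contributes $\gg(\rho Y)^nU/(\rho T)$ to the integral. Letting $(v_2,\dots,v_n)$ run over a grid gives $\gg\rho^{1-n}$ disjoint boxes. This proves \eqref{goal}.
\end{proof}

\section{Integer points in short boxes}

The \emph{rank} of a form is the codimension of the complex zero set of its gradient. A nonzero linear form has infinite rank. The rank of a system of forms is the least rank of a nontrivial complex linear combination of members of the same degree.

Let $G=(G_1,\dots,G_r)$ be integral forms of degrees $d_i\in[1,d]$, and let $J$ be a set of indices of variables. We say that $G$ is \emph{$K$-regular in $J$} on a set of real points if there are integer matrices $L_1,\dots,L_{d-1}:\Z^K\to\Z^J$ with the following property. For every $\xi$ in the set, every $1\leq j\leq d$ and all nonzero $t_1,\dots,t_{j-1}\in\R^K$, the vectors
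\begin{equation}\label{reg}
\nabla_J\,\partial_{L_1t_1}\cdots\partial_{L_{j-1}t_{j-1}}G_i(\xi)\qquad(d_i\geq j)
\end{equation}
are linearly independent. The next two lemmas are algebraic, and we prove them in the appendix. The second is a version of Schmidt's regularization \cite{Sch,CM}.

\begin{Le}\label{generic}
Given $d,r,K$, there is $B$ with the following property. If $G$ has rank at least $B$, then there are a set $J$ with $|J|\ll_{d,r,K}1$ and a nonzero integral polynomial $\Delta_G$ such that $G$ is $K$-regular in $J$ on $\{\Delta_G\neq0\}$.
\end{Le}

\begin{Le}\label{regul}
Given $d,t$ and a function $B(\cdot)$, there is $r_0$ with the following property. Any $t$ rational forms of degree less than $d$ are polynomials in a system $\Psi$ of $r\leq r_0$ integral forms, of degrees in $[1,d-1]$, whose rank is at least $B(r)$.
\end{Le}

\begin{Proposition}\label{fibre}
There is $K=K(d,r,\kappa)$ with the following property. Suppose that $G$ is $K$-regular in $J$ on a compact set. Then, uniformly for $\xi$ in this set, for $x_k\in I_k$ $(k\notin J)$ and for $m\in\Z^r$,
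$$\E_{x_J}1_{G(x)=m}\ll(T_1\cdots T_r)^{-1},\qquad\text{where } T_i=X^{d_i-1}Y.$$
\end{Proposition}

\begin{proof}
Write $y=x_J$, and let $a$ be the centre of its range. Fix a smooth compactly supported $\omega\geq0$ with $\omega\geq1$ on $[-1,1]^J$. For $\al\in\T^r$, put
$$\varphi(y)=\omega\Big(\frac{y-a}Y\Big)e(\al\cdot G),\qquad E(\al)=Y^{-|J|}\sum_y\varphi(y).$$
It suffices to show that $\int|E|\ll(T_1\cdots T_r)^{-1}$. Let $H(\al)$ be the minimum over $q\geq1$ of $\max\{q,T_1\|q\al_1\|,\dots,T_r\|q\al_r\|\}$. Then $H\leq X^d$, and $\{H\leq Q\}$ has measure $\ll Q^{r+1}(T_1\cdots T_r)^{-1}$.

\emph{Claim.} There is $C=C(d,r)\geq1$ such that the following holds. If $A\geq1$, $K>2^dA$, $R_0\leq R\leq X^{\kappa/C}$ and $|E(\al)|\geq R^{-A}$, then $H(\al)\leq R^C$. Here $R_0$ is a large constant, which may depend on all the fixed data.

Apply the claim with $R=H(\al)^{\kappa/(Cd)}$ and $A=(r+2)Cd/\kappa$. It gives $E\ll H^{-r-2}$, and the proposition follows by dyadic summation.

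To prove the claim, write $u\lesssim v$ if $|u|\leq R^{O(1)}v$, with an exponent depending only on $d$ and $r$. Ordinary constants are absorbed because $R\geq R_0$. As in \cite{Sch,BH}, we treat the degrees in descending order. We show for $j=d+1,\dots,1$ that there are integers $b_i$ and $1\leq q\lesssim1$ with
\begin{equation}\label{ind}
\al_i=b_i/q+\beta_i,\qquad\beta_i\lesssim X^{j-d_i}Y^{-j}\qquad(d_i\geq j).
\end{equation}
The case $j=d+1$ is empty and the case $j=1$ is the claim. Assume \eqref{ind} for $j+1$, and let $s$ be any integer with $1\leq s\leq Y/R$.

\emph{Step 1: differencing.} Apply van der Corput's inequality $j-1$ times. At the $l$-th application use the shifts $sL_lt$ with $t\in\Z^K\cap[1,R]^K$. The terms in which some pair of shifts coincide contribute $O(R^{-K})$. Hence there are nonzero $t_l\in\Z^K$ with $|t_l|_\infty\leq R$ such that
\begin{equation}\label{diff}
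Y^{-|J|}\Big|\sum_y\omega_1(y)e(\al\cdot DG(y))\Big|\geq R^{-2^dA}.
\end{equation}
Here $D$ is the product of the difference operators with steps $sL_lt_l$, $l<j$. The function $\omega_1$ is supported on $|y-a|\ll Y$, and its derivatives of order $k$ are $O_k(Y^{-k})$.

On each residue class modulo $q$, the phase in \eqref{diff} is congruent modulo $1$ to a constant plus
$$\Phi(y)=\sum_{d_i=j}\al_iDG_i(y)+\sum_{d_i>j}\beta_iDG_i(y).$$
The first sum has degree at most one. By \eqref{ind}, the derivatives of $\Phi$ of order $k\geq2$ are $\lesssim X^{2-k}Y^{-2}\leq Y^{-k}$. Put $v=\nabla\Phi(a)$. Then $\omega_1(y)e(\Phi(y)-v\cdot y)$ has derivatives of order $k$ that are $O_k((Q_1/Y)^k)$, for some $Q_1\lesssim1$. Sum by parts $k$ times in the $\nu$-th coordinate on each residue class. This bounds the left side of \eqref{diff} by $O_k\big((qQ_1/(Y\|qv_\nu\|))^k\big)$. Taking $k>2^dA$, we find $z\in\Z^J$ with
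\begin{equation}\label{near}
qv-z\lesssim Y^{-1}.
\end{equation}

\emph{Step 2: linear algebra.} Write $v=\sum_{d_i\geq j}\lambda_iM_i$, where
$$M_i=s^{1-j}X^{j-d_i}\nabla_JDG_i(a),\qquad
\lambda_i=\begin{cases}s^{j-1}\al_i&\text{if }d_i=j,\\ s^{j-1}X^{d_i-j}\beta_i&\text{if }d_i>j.\end{cases}$$
Put $\tau=\prod|t_l|\geq1$. Then $M_i$ is the vector \eqref{reg} plus $O(\tau Y/X)$. By homogeneity and compactness,
\begin{equation}\label{indep}
M_i\lesssim1,\qquad\Big|\sum\mu_iM_i\Big|\gg\tau|\mu|\geq|\mu|\quad\text{for all real }\mu.
\end{equation}
If $d_i=j$, then $M_i$ is an integer vector. If $d_i>j$, then $\lambda_i\lesssim X/Y^2$ by \eqref{ind}. So $z$ is at distance $\lesssim X^{-2\kappa}$ from the span of the $M_i$ with $d_i=j$.

An integer vector outside this span has distance at least $R^{-O(1)}$ from it, since the squared distance is a ratio of Gram determinants. For $C$ large, it follows that $z=\sum_{d_i=j}\rho_iM_i$. By Cramer's rule, the $\rho_i$ are rationals with a common denominator $\lesssim1$. Now \eqref{near} and \eqref{indep} give
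\begin{equation}\label{out}
q\lambda_i-\rho_i\lesssim Y^{-1}\quad(d_i=j),\qquad\lambda_i\lesssim Y^{-1}\quad(d_i>j).
\end{equation}

\emph{Step 3: varying $s$.} With $s=\lfloor Y/R\rfloor$, the second bound in \eqref{out} gives \eqref{ind} for $d_i>j$. The first bound gives $Q\lesssim1$ and, for every $s\leq Y/R$, an integer $1\leq q_s\leq Q$ such that
$$\|q_ss^{j-1}\al_i\|\leq Q/Y\qquad(d_i=j).$$
We show by induction on $s$ that $s^{j-1}\|q_1\al_i\|\leq Q^2/Y$. This holds for $s=1$. The bound for $s-1$ implies $q_ss^{j-1}\|q_1\al_i\|<1/2$, and therefore
$$q_ss^{j-1}\|q_1\al_i\|=\|q_1q_ss^{j-1}\al_i\|\leq Q^2/Y.$$
The largest $s$ gives $\|q_1\al_i\|\lesssim Y^{-j}$. So \eqref{ind} holds with denominator $qq_1$.
\end{proof}

\section{Proof of Lemma \ref{minor}}

Since $F$ is not diagonal, after relabelling it contains a monomial $w^\mu$ in $w=(x_1,\dots,x_d)$ with $\mu_1,\mu_2\geq1$. For $2\leq j\leq d$, choose a multi-index $\gamma^{(j)}\leq\mu$ of order $j$ whose first two entries are positive. Then $\partial^{\gamma^{(j)}}F$ is a nonzero polynomial.

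Write $x=(w,x')$. Let $B(r)$ be the number given by Lemma \ref{generic} for $r+1$ forms and $K=K(d,r+1,\kappa)$. Setting one variable equal to zero lowers the rank of a form by at most $2$. So $F_0(x')=F(0,x')$ has rank at least $n-2d$.

Regard $F-F_0$ as a polynomial in $w$. By Lemma \ref{regul}, its coefficients are polynomials in a system $\Psi_0(x')$ of $r\ll_{d,\kappa}1$ forms of degree less than $d$ and of rank at least $B(r)$. If $n$ is large, Lemma \ref{generic} applies to $(F_0,\Psi_0)$. It gives a block $y$ of $O_{d,\kappa}(1)$ variables and a polynomial $\Delta_0(x')$.

Now write $x=(w,y,z)$ and $F_1(z)=F(0,0,z)$, and regard $F-F_1$ as a polynomial in $(w,y)$. In the same way, its coefficients are polynomials in a system $\Psi_1(z)$ such that Lemma \ref{generic} applies to $(F_1,\Psi_1)$, provided that $n$ is large in terms of $d,\kappa$. This gives a polynomial $\Delta_1(z)$. We put
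$$\Delta=\Delta_0\,\Delta_1\prod_{i=1}^n\partial_iF\prod_{j=2}^d\partial^{\gamma^{(j)}}F .$$
The form $F$ is irreducible. Each factor above is nonzero, and either omits $x_1$ or has degree less than $d$. Hence $F\nmid\Delta$.

\begin{Le}[Arbitrary weights]\label{restr}
For functions $g_i$ on $I_i$ and a measurable set $\mathcal E\subset\T$,
$$\int_{\mathcal E}\Big|\E_x\prod_{i\leq n}g_i(x_i)e(\al F(x))\Big|\dd\al\ll\frac MT\prod_{i>d}\|g_i\|_2,$$
where $M=\sup_{\al\in\mathcal E}\max_{x'}\big|\E_w\prod_{i\leq d}g_i(w_i)e(\al F(w,x'))\big|$.
\end{Le}

\begin{proof}
We follow the level set argument of \cite{CM}. Write $g(w)$, $g(y)$ and $g(z)$ for the products over the three blocks. For fixed $z$, put
$$P_{z,m}(\al)=\E_yg(y)1_{\Psi_0(y,z)=m}e(\al F_0(y,z)).$$
Let $\Pi$ be the product of $X^{\deg\Psi-1}Y$ over the members $\Psi$ of $\Psi_0$. Then $\Psi_0$ takes $O(\Pi)$ values on the box. Parseval's identity, the Cauchy--Schwarz inequality and Proposition \ref{fibre} give
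$$\|P_{z,m}\|_{L^2(\T)}^2\ll(T\Pi)^{-1}\,\E_y|g(y)|^21_{\Psi_0(y,z)=m}.$$
Hence $\sum_m\|P_{z,m}\|_{L^2(\T)}\ll T^{-1/2}\|g(y)\|_2$. The average $\E_wg(w)e(\al(F-F_0))$ depends on $x'$ only through $\Psi_0(x')$, and on $\mathcal E$ its modulus is at most $M$. Therefore $P_z(\al)=\E_{w,y}g(w)g(y)e(\al(F-F_1))$ satisfies
$$\|P_z\|_{L^2(\mathcal E)}\ll MT^{-1/2}\|g(y)\|_2 .$$

The function $P_z$ depends on $z$ only through $m=\Psi_1(z)$, so call it $P^{(m)}$. The sum in the lemma is $\sum_mP^{(m)}(\al)Q_m(\al)$, where
$$Q_m(\al)=\E_zg(z)1_{\Psi_1(z)=m}e(\al F_1(z)).$$
As above, Proposition \ref{fibre} gives $\sum_m\|Q_m\|_{L^2(\T)}\ll T^{-1/2}\|g(z)\|_2$. The Cauchy--Schwarz inequality in $\al$ completes the proof.
\end{proof}

To bound $M$ we use Weyl's inverse theorem in several variables \cite[Proposition 1.1.17]{Tao}. It states the following. If $\sum a_\gamma h^\gamma$ is a real polynomial of degree at most $d$ in $t$ variables and $|\E_{h\in\{1,\dots,Z\}^t}e(\sum a_\gamma h^\gamma)|\geq\rho$, then there is $1\leq q\ll\rho^{-C}$ with $\|qa_\gamma\|\ll\rho^{-C}Z^{-|\gamma|}$ for all $\gamma\neq0$. Here the constants depend only on $d$ and $t$. We combine this with a descent through the degrees, as in \cite[Lemma 5]{Wang}.

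\begin{Le}\label{weyl}
Let $P$ be an integral polynomial of degree $d$ in $t\leq d+2$ variables. Suppose that for each $2\leq j\leq d$, some monomial of degree $j$ has a coefficient $A_j$ with $|A_j|\asymp X^{d-j}$. Let $Z\asymp Y$, and let $\lambda$ be a real linear form. If
$$|\E_{h\in\{1,\dots,Z\}^t}e(\al P(h)+\lambda(h))|\geq\rho,$$
then $\hh(\al)\ll\rho^{-C}$ with $C=C(d,\kappa)$.
\end{Le}

\begin{proof}
There are $q\leq Q\ll\rho^{-O_d(1)}$ with $\|qA_j\al\|\leq QY^{-j}$ for $2\leq j\leq d$. If $Q>X^\kappa$, we use $\hh\leq X^d$. Otherwise put $q'=q|A_d|$. We claim that $\|q'\al\|\ll QX^{j-d}Y^{-j}$ for $j=d,\dots,2$. This holds for $j=d$. If it holds for some $j\geq3$, then $|A_{j-1}|\,\|q'\al\|<1/2$, and so
$$|A_{j-1}|\,\|q'\al\|=\|q'A_{j-1}\al\|\ll QY^{1-j}.$$
This proves the claim. The case $j=2$ gives $\hh(\al)\ll Q$.
\end{proof}

\begin{Le}[Mixed terms]\label{decay}
Uniformly in $x'$,
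$$\E_wf(w_1)\cdots f(w_d)e(\al F(w,x'))\ll\hh(\al)^{-c}.$$
\end{Le}

\begin{proof}
First replace the factors $f$ by any functions bounded by $1$, and let $\rho$ be the modulus of the average. Two applications of the Cauchy--Schwarz inequality give
$$\rho^4\leq\E\,e\big(\al(F(w_1,w_2)-F(w_1',w_2)-F(w_1,w_2')+F(w_1',w_2'))\big).$$
Here the average is over $w,w_1',w_2'$, and the other arguments of $F$ are suppressed. Translate the variables so that they run over $\{1,\dots,2Y+1\}$. The monomial with exponent $\gamma^{(j)}$ occurs only in the first of the four terms. Its coefficient is
$$X^{d-j}\big(\partial^{\gamma^{(j)}}F(\xi)/\gamma^{(j)}!+o(1)\big).$$
So Lemma \ref{weyl} gives $\rho\ll\hh(\al)^{-c}$. Since $f\leq\log X$, this proves the lemma when $\hh(\al)$ exceeds a large power of $\log X$.

Otherwise write $\al=b/q+\beta$ with $q\leq\hh(\al)$ and $|\beta|\leq\hh(\al)/V$. Divide each $I_i$ into intervals of length $\asymp X^\kappa$, and these into residue classes modulo $q$. On a product of such cells, $e(\al F)$ varies by $O(\hh(\al)X^{-\kappa})$. With this error we may replace $f$ by its averages on the cells. These averages are $\ll q/\phi(q)\ll\log2\hh(\al)$ by the Brun--Titchmarsh inequality. The bound for bounded functions now applies.
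\end{proof}

Lemma \ref{restr} loses a power of $\log X$ when $g_i=f$. The next lemma removes this loss. Its proof uses a variant of the large sieve inequality for primes of Ramar\'e and Ruzsa \cite{RR}.

\begin{Le}[Dense model]\label{model}
Fix $A$, and let $2\leq R\leq(\log X)^A$. There is a function $g_i$ on $I_i$ with $\|g_i\|_2^2\ll\log R$ such that
$$\E_{x_i}(f-g_i)(x_i)e(\al F(x))\ll X^{-2}$$
whenever $\hh(\al)\leq R$, uniformly in the other variables.
\end{Le}

\begin{proof}
Divide $I_i$ into intervals $I$ of length $\asymp X^\kappa$, and put $k=\lceil3/\kappa\rceil$. Let $\mathcal V_I$ be the space of functions $\varphi(x)=\sum_\vartheta P_\vartheta(x)e(\vartheta x)$ on $I$. Here $\vartheta\in\T$ runs over the fractions with denominator at most $R$, and each $P_\vartheta$ is a polynomial of degree less than $k$. On each $I$, let $g_i$ be the orthogonal projection of $f$ onto $\mathcal V_I$.

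Write $\al=b/q+\beta$ with $q\leq R$ and $|\beta|\leq R/V$. As a function of $x_i$, the factor $e(bF/q)$ has period $q$, and the $k$-th derivative of $e(\beta F)$ is $O((RX/Y^2)^k)$. So on $I$, the function $e(-\al F)$ is within $O((RX^{-\kappa})^k)$ of an element of $\mathcal V_I$. This gives the second assertion.

For the first, take $\varphi\in\mathcal V_I$ and put $\mathcal X=\sum_\vartheta\int_I|P_\vartheta(x)|^2\dd x$. The supremum and the total variation of each $P_\vartheta\overline{P_{\vartheta'}}$ on $I$ are $O(\mathcal X/|I|)$. If $m$ has no prime factor up to $R$, then $\|m(\vartheta-\vartheta')\|\geq R^{-2}$ for $\vartheta\neq\vartheta'$. Partial summation gives
$$\sum_{x\in I,\ m|x}|\varphi(x)|^2=\frac{\mathcal X}m+O\Big(\frac{R^6\mathcal X}{|I|}\Big).$$
Selberg's upper bound sieve, with the primes in $(R,X^{\kappa/10}]$, now yields
$$\sum_If|\varphi|^2\ll\mathcal X\log R\ll\log R\sum_I|\varphi|^2 .$$
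Finally,
$$\sum_I|g_i|^2=\sum_If\overline{g_i}\leq\Big(\sum_If\Big)^{1/2}\Big(\sum_If|g_i|^2\Big)^{1/2}$$
and $\sum_If\ll|I|$. Hence $\sum_I|g_i|^2\ll|I|\log R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{minor}]
It suffices to bound the integral over $\mathcal E=\{R\leq\hh<2R\}$. Lemmas \ref{restr} and \ref{decay} give $O(R^{-c}(\log X)^nT^{-1})$. This is enough if $R$ exceeds a large power of $\log X$.

For smaller $R$, replace $f(x_i)$ for each $i>d$ in turn by the function of Lemma \ref{model} with parameter $2R$. On $\mathcal E$, this changes $S(\al)$ by $O(X^{-2}(\log X)^n)$. Lemmas \ref{restr} and \ref{decay} then give
$$\int_{\mathcal E}|S(\al)|\dd\al\ll\frac{R^{-c}(\log2R)^n}T+\frac{R^2(\log X)^n}{X^2V}\ll\frac{R^{-c/2}}T.\qedhere$$
\end{proof}

\section{Proof of Lemma \ref{diag}}

Let $F=\sum c_ix_i^d$ with all $c_i\neq0$. The number $n_0$ must not depend on the $c_i$. So we choose progressions and intervals that make all the terms $c_ix_i^d$ fill ranges of the same length and the same common difference.

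Put $W=((d+1)!\,c_1\cdots c_n)^2$ and $W_i=W/|c_i|$. Choose $1\leq b_i\leq dW$ coprime to $W$ with $F(b)\equiv N\pmod{dW}$, and set
$$u_i(t)=\frac{c_i\big((W_it+b_i)^d-b_i^d\big)}{dW}\in\Z[t].$$
For $p|W$ we have $u_i(t)\equiv\pm b_i^{d-1}t\pmod p$, coefficient by coefficient. For $p\nmid W$, the leading coefficient of $u_i$ is prime to $p$.

Let $\rho>0$ be small in terms of $F$ and $\Omega$, and put $L=\rho T/(dW)$. Given $v_i$ with $|v_i-X\xi_i|\leq Y/2$, let $\mathcal T_i$ be the interval of integers $t$ with
$$0\leq W_it+b_i-v_i\leq\frac{\rho Y}{4|\partial_iF(\xi)|}.$$
On this interval, $|u_i'|=(1/4+o(1))L/|\mathcal T_i|$. Let $t_i$ be uniformly distributed among the $t\in\mathcal T_i$ for which $W_it+b_i$ is prime, and put $\chi_i(\al)=\E e(\al u_i(t_i))$. We shall prove that for large $X$,
\begin{equation}\label{two}
L\int_\T|\chi_i(\al)|^l\dd\al\leq\gamma^{-1},\qquad|\chi_i(\al)|\leq e^{-\gamma\min\{1,L^2\|\al\|^2\}},
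\end{equation}
with $l$ and $\gamma$ depending only on $d,\kappa,\delta$.

This implies the lemma. Take $v_i=X\xi_i$ for $i\geq2$, and define $v_1=X\xi_1+O(\rho Y)$ by
$$c_1v_1^d+\sum_{i\geq2}\E\,c_i(W_it_i+b_i)^d=N.$$
Then the integer $m=(N-F(b))/(dW)$ is within $L$ of $\sum\E u_i(t_i)$. Take the $t_i$ independent, and apply Lemma \ref{clt} with $s_i=u_i(t_i)/L$ and $\Lambda=L/2$. It shows that $\sum u_i(t_i)=m$ with probability $\gg1/L$. By \eqref{hyp}, each $t_i$ takes $\gg Y/\log X$ values. Hence $\mathcal R\gg1/T$.

It remains to prove \eqref{two}. We drop the index $i$ from $u_i$, $\chi_i$ and $\mathcal T_i$. Constants now depend only on $d,\kappa,\delta$.

\emph{The majorant.} Let $z=X^\sigma$ with $\sigma=\sigma(d,\kappa)>0$ small. With $r_q$ denoting Ramanujan's sum, we use the enveloping sieve \cite{RR,GT}
$$\nu(x)=\frac1{\mathcal J}\Big(\sum_{\substack{q\leq z\\(q,W)=1}}\frac{\mu(q)}{\phi(q)}r_q(x)\Big)^2,\qquad
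\mathcal J=\sum_{\substack{q\leq z\\(q,W)=1}}\frac{\mu(q)^2}{\phi(q)}\geq\frac{\phi(W)}W\log z .$$
It equals $\mathcal J$ at primes exceeding $z$. By \eqref{hyp}, the density of $t_i$ relative to the uniform measure on $\mathcal T$ is therefore $\ll\nu(W_it+b_i)$. Expanding the square with $r_p^2=p-1+(p-2)r_p$ gives $\nu=\sum a_qr_q$. Here $q\leq z^2$ is squarefree and prime to $W$, and $|a_q|\leq\tau_3(q)/\phi(q)$, where $\tau_3$ is the threefold divisor function.

Put $H(\al)=\min_{r\geq1}\max\{r,L\|r\al\|\}\leq X^d$. We claim that
\begin{equation}\label{nu}
\widehat\nu(\al):=\E_{t\in\mathcal T}\,\nu(W_it+b_i)e(\al u(t))\ll H(\al)^{-c}.
\end{equation}
We may assume that $|\widehat\nu(\al)|\geq1/z$. Then one of the averages $\E_te(\al u(t)+\vartheta t)$, with $\vartheta=aW_i/q$ and $(a,q)=1$, has modulus at least $z^{-4}$. By Lemma \ref{weyl}, $\al=b/r+\beta$ with $(b,r)=1$ and $r,V|\beta|\leq X^{\kappa/10}$. In particular $|\beta u'|\leq X^{-\kappa}$. Hence each of these averages equals
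$$\E_{t\bmod rq}\,e(bu(t)/r+\vartheta t)\cdot\E_{t\in\mathcal T}\,e(\beta u(t))+O(rqX^{-\kappa}).$$
The second factor is $\ll(1+L|\beta|)^{-1}$ by the Kusmin--Landau inequality. The first vanishes unless $q|r$. In that case no prime factor of $r$ divides all coefficients of $bu(t)+r\vartheta t$. So the first factor is $\ll_\varepsilon r^{\varepsilon-1/d}$ by Hua's bound \cite[Theorem 7.1]{Va}. Summing over $q$ and $a$ gives
$$\widehat\nu(\al)\ll r^{-1/(2d)}(1+L|\beta|)^{-1}+X^{-\kappa/2},$$
which proves \eqref{nu}.

\emph{Large values.} We use the duality argument of \cite{Bou,Gr}. Suppose that $\al_1,\dots,\al_R$ are $1/L$-separated and $|\chi(\al_j)|\geq\eta$ for all $j$. The set $\{H\leq Q\}$ contains $O(Q^2)$ points that are $1/L$-separated. So the Cauchy--Schwarz inequality and \eqref{nu} give
$$\eta^2R^2\ll\sum_{j,k}|\widehat\nu(\al_j-\al_k)|\ll RQ^2+R^2Q^{-c}$$
for every $Q\geq1$. Taking $Q$ to be a large multiple of $\eta^{-2/c}$, we get $R\ll\eta^{-O(1)}$. This proves the first part of \eqref{two} for large $l$.

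\emph{Aperiodicity.} Suppose that $|\chi(\al)|\geq1-\gamma_0$, with $\gamma_0$ small. Since $1-|\chi(j\al)|^2\leq j^2(1-|\chi(\al)|^2)$, we have $|\chi(j\al)|\geq1/2$ for $j\leq(4\gamma_0)^{-1/2}$. By the large values bound with $\eta=1/2$, two of the first $O(1)$ multiples of $\al$ lie within $1/L$ of each other. Thus $\al=b/r+\beta$ with $(b,r)=1$, $|\beta|\leq1/L$ and $r\ll1$ independently of $\gamma_0$. We use the identity
$$1-|\chi(\al)|^2=\E\big(1-\cos2\pi\al(u(t_i)-u(t_i'))\big),$$
where $t_i'$ is an independent copy of $t_i$.

Suppose that a prime $p$ divides $r$. There are two classes $t\bmod p$ with $p\nmid W_it+b_i$ on which $u$ takes different values modulo $p$. This is clear if $p|W$, and otherwise it follows from $p>d+1$. Restrict both classes to one subinterval of $\mathcal T$ of relative length $1/r$. By \eqref{hyp} and the Brun--Titchmarsh inequality, each resulting set has probability $\gg1$. For $t$ in one set and $t'$ in the other, $\|\al(u(t)-u(t'))\|\geq1/(2r)$. This is a contradiction for small $\gamma_0$.

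So $r=1$. Taking $t_i$ and $t_i'$ in the first and last thirds of $\mathcal T$ now gives $1-|\chi(\al)|^2\gg(L\beta)^2$. This proves the second part of \eqref{two}.\qed

\appendix

\section{Proofs of Lemmas \ref{generic} and \ref{regul}}

\begin{proof}[Proof of Lemma \ref{generic}]
Here $n$ is the number of variables of $G$. Fix $1\leq j\leq d$. Let $\mathcal B_j$ be the set of $(x,u_1,\dots,u_{j-1})\in\C^{jn}$ such that
\begin{equation}\label{dep}
\sum_{d_i\geq j}\lambda_i\nabla\partial_{u_1}\cdots\partial_{u_{j-1}}G_i(x)=0
\end{equation}
for some $\lambda\neq0$. We first show that $\mathcal B_j$ has codimension at least $B-2r$.

Let $k$ be the largest $d_i$ with $\lambda_i\neq0$. The linear forms in $G$ are independent, so $k\geq2$. Fix the $\lambda_i$ with $d_i=k$. Consider the variety defined by \eqref{dep} in $x$, the $u_l$ and the $\lambda_i$ with $d_i<k$. Its equations are homogeneous if $x$ and $u_l$ have weight $1$ and $\lambda_i$ has weight $k-d_i$. So every component contains the origin.

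Now impose $u_l=x$ for all $l$, and $\lambda_i=0$ for $d_i<k$. These are at most $(j-1)n+r$ linear conditions. By Euler's identity, what remains is the zero set of $\nabla\sum_{d_i=k}\lambda_iG_i$, which has dimension at most $n-B$. So the variety has dimension at most $jn-B+r$. Letting the fixed $\lambda_i$ vary adds at most $r$, and the codimension bound follows.

Take $B>2r+dK$. For fixed nonzero $t_l\in\C^K$, the linear map
$$(x,L_1,\dots,L_{d-1})\mapsto(x,L_1t_1,\dots,L_{j-1}t_{j-1})$$
is surjective, where the $L_l$ are complex $n\times K$ matrices. The $t_l$ have fewer than $B-2r$ coordinates in total. So for generic $(x,L_1,\dots,L_{d-1})$, the image avoids $\mathcal B_j$ for all $j$ and all nonzero $t_l$. The left sides of \eqref{dep} then form a family of nonzero covectors with fewer than $K'=dK+r$ parameters. Hence none of them annihilates a generic $n\times K'$ matrix $L_d$.

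Let $\tau(x,L)$ be the collection of multilinear forms
$$\tau_{ij}(t_1,\dots,t_{j-1},t)=\partial_{L_1t_1}\cdots\partial_{L_{j-1}t_{j-1}}\partial_{L_dt}G_i(x)\qquad(d_i\geq j).$$
Call a collection of this shape degenerate if $\sum_i\lambda_i\tau_{ij}(t_1,\dots,t_{j-1},\cdot)=0$ for some $j$, some $\lambda\neq0$ and some nonzero complex $t_l$. By projective elimination, the degenerate collections form a closed variety defined over $\Q$. This variety depends only on $d$, $K$ and the $d_i$.

We have shown that $\tau(x,L)$ is not always degenerate. So there is an integral polynomial $\Pi$ of degree $O_{d,r,K}(1)$, vanishing on this variety, such that $\Pi(\tau(x,L))$ is a nonzero polynomial in $(x,L)$. Pick one of its monomials. It involves only a set $J$ of $O_{d,r,K}(1)$ rows of the matrices $L_l$. The polynomial remains nonzero when all other rows are set to zero. We can therefore choose integer matrices supported on $J$ such that $\Delta_G(x)=\Pi(\tau(x,L))$ is a nonzero polynomial. The vectors \eqref{reg} are independent wherever $\Delta_G\neq0$.
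\end{proof}

\begin{proof}[Proof of Lemma \ref{regul}]
We use the following theorem \cite{BL}; see also \cite{KLP,LaZ}. A rational form of degree $j\geq2$ and rank at most $B$ is a sum of $O_{j,B}(1)$ products of two rational forms of positive degree.

Start from the given forms, omitting constants. Suppose that the current system has $r$ members and rank less than $B(r)$, and that this is due to the members of degree $j$. If $j=1$, they are linearly dependent, and we delete one.

If $j\geq2$, consider the nonzero coefficient vectors of the combinations of rank less than $B(r)$. They form a nonempty constructible set defined over $\Q$, so one of them is algebraic. The span of its Galois conjugates is defined over $\Q$ and is spanned by at most $r$ of them. Rank is subadditive, because the singular loci are cones. So some nontrivial rational combination has rank at most $rB(r)$. Apply the theorem to this combination, and replace one member occurring in it by the factors obtained.

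Each step preserves the property that the original forms are polynomials in the system. It removes a form of some degree $j$ and adds a number of forms of lower degree that is bounded in terms of $d$, $r$ and $B(r)$. By lexicographic induction on the numbers of forms of each degree, the process stops with a system of bounded size. Finally we clear denominators.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} B. Baily and A. Lampert, \emph{Strength is bounded linearly by Birch rank}, preprint (2024).
\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz, \emph{The difference between consecutive primes, II}, Proc. London Math. Soc. 83 (2001).
\bibitem{Bir} B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. Ser. A 265 (1962).
\bibitem{Bou} J. Bourgain, \emph{On $\Lambda(p)$-subsets of squares}, Israel J. Math. 67 (1989).
\bibitem{BH} T. D. Browning and D. R. Heath-Brown, \emph{Forms in many variables and differing degrees}, J. Eur. Math. Soc. 19 (2017).
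\bibitem{CM} B. Cook and \'A. Magyar, \emph{Diophantine equations in the primes}, Invent. Math. 198 (2014).
\bibitem{Dae} D. Daemen, \emph{The asymptotic formula for localized solutions in Waring's problem and approximations to Weyl sums}, Bull. London Math. Soc. 42 (2010).
\bibitem{Del} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES 43 (1974).
\bibitem{Gr} B. Green, \emph{Roth's theorem in the primes}, Ann. of Math. 161 (2005).
\bibitem{Gr8} B. Green, \emph{Quadratic forms in 8 prime variables}, preprint (2021).
\bibitem{GT} B. Green and T. Tao, \emph{Restriction theory of the Selberg sieve, with applications}, J. Th\'eor. Nombres Bordeaux 18 (2006).
\bibitem{Har} G. Harman, \emph{Prime-detecting sieves}, Princeton University Press, 2007.
\bibitem{KLP} D. Kazhdan, A. Lampert and A. Polishchuk, \emph{Schmidt rank and singularities}, preprint (2021).
\bibitem{LaZ} A. Lampert and T. Ziegler, \emph{Schmidt rank and algebraic closure}, preprint (2022).
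\bibitem{Liu} J. Liu, \emph{Integral points on quadrics with prime coordinates}, Monatsh. Math. 164 (2011).
\bibitem{LZ} J. Liu and L. Zhao, \emph{On forms in prime variables}, arXiv:2105.12956.
\bibitem{MMS} K. Matom\"aki, J. Maynard and X. Shao, \emph{Vinogradov's theorem with almost equal summands}, Proc. London Math. Soc. 115 (2017).
\bibitem{MS} K. Matom\"aki and X. Shao, \emph{Discorrelation between primes in short intervals and polynomial phases}, Int. Math. Res. Not. (2021).
\bibitem{RR} O. Ramar\'e and I. Z. Ruzsa, \emph{Additive properties of dense subsets of sifted sequences}, J. Th\'eor. Nombres Bordeaux 13 (2001).
\bibitem{Sal} J. Salmensuu, \emph{On the Waring--Goldbach problem with almost equal summands}, arXiv:1903.01824.
\bibitem{Sar} N. T. Sardari, \emph{Optimal strong approximation for quadratic forms}, Duke Math. J. 168 (2019).
\bibitem{Sch} W. M. Schmidt, \emph{The density of integer points on homogeneous varieties}, Acta Math. 154 (1985).
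\bibitem{Tao} T. Tao, \emph{Higher order Fourier analysis}, American Mathematical Society, 2012.
\bibitem{Va} R. C. Vaughan, \emph{The Hardy--Littlewood method}, 2nd ed., Cambridge University Press, 1997.
\bibitem{Wang} M. Wang, \emph{Waring--Goldbach problem in short intervals}, arXiv:1912.02310.
\bibitem{WW} B. Wei and T. D. Wooley, \emph{On sums of powers of almost equal primes}, Proc. London Math. Soc. 111 (2015).
\bibitem{Wri} E. M. Wright, \emph{Proportionality conditions in Waring's problem}, Math. Z. 38 (1934).
\bibitem{Yam} S. Yamagishi, \emph{Diophantine equations in primes: density of prime points on affine hypersurfaces}, Duke Math. J. 171 (2022).
\bibitem{Zhao} L. Zhao, \emph{The quadratic form in nine prime variables}, Nagoya Math. J. 223 (2016).
\end{thebibliography}

\end{document}
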